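\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\BH}{\mathcal B(\mathcal H)}
\newcommand{\Alg}{\mathcal A}
\newcommand{\JJ}{\mathcal J}
\newcommand{\Idem}{\mathfrak E}
\newcommand{\CE}{\mathfrak C_{\mathfrak E}}
\newcommand{\DE}{\mathfrak D_{\mathfrak E}}
\newcommand{\Anti}{\mathfrak A}
\newcommand{\Neg}{\mathfrak N}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\title[Idempotent commutators in properly infinite rings]
{Commutators of idempotents in properly infinite rings and exact additive lengths of operators}
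\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a properly infinite unital ring. We prove that every finite
sum of commutators in $R$ is a sum of three commutators of idempotents.
We also prove that every element of $R$ is a product of two commutators
of idempotents, with a right factor that does not depend on the element.
Hence the optimal lengths three and two, found by Aouichaoui for four
classes of Hilbert space operators, hold in every properly infinite
unital $C^*$-algebra and in the algebras of operators on $\ell_p$ and
$L_p$. We then determine when the third summand is needed. A Hilbert
space operator is a sum of two commutators of idempotents, or of two
operators similar to their negatives, exactly when it is not a compact
perturbation of a nonzero scalar. The analogous statement holds in all
infinite factors and all unital purely infinite simple $C^*$-algebras.
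Finally, every Hilbert space operator $T$ is a product of two commutators
of idempotents of norm $\|T\|^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction and main results}

In what follows, $R$ is an associative ring with $1\ne0$, Banach
algebras are complex and unital, and $\BH$ is the algebra of bounded
operators on a complex separable Hilbert space of infinite dimension.
Put $[A,B]=AB-BA$, and let $[R,R]$ be the set of finite sums of
commutators. Let $\Idem$ be the set of idempotents of $R$. We study the
four classes
\[
\begin{aligned}
 \CE&=\{[E,F]:E,F\in\Idem\},&
 \Anti&=\{T:JT=-TJ\text{ for some $J$ with }J^2=1\},\\
 \DE&=\{E-F:E,F\in\Idem\},&
 \Neg&=\{T:STS^{-1}=-T\text{ for some invertible }S\}.
\end{aligned}
\]
As in \cite{MRZ,Aou}, $\sum_n\Delta$ and $\prod_n\Delta$ consist of
the sums and the products of $n$ members of a class $\Delta$. The
lengths $\ell_+(\Delta)$ and $\ell_\times(\Delta)$ are the least $n$
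for which these sets are the whole ring. For idempotents $P,Q$,
\begin{equation}\label{eq:corners}
 [P,Q]=PQ(1-P)-(1-P)QP.
\end{equation}
Each of the two terms has square zero, anticommutes with $2P-1$, and
becomes an idempotent when $P$ is added to it. Thus
$\CE\subseteq\Anti\subseteq\Neg$ and $\CE\subseteq\DE$ in every ring.

Marcoux, Radjavi and Zhang \cite{MRZ} showed that
$\BH=\sum_5\CE=\prod_3\CE$ and asked about shorter representations.
Aouichaoui \cite[Theorem~1.1]{Aou} proved that $\ell_+(\Delta)=3$ and
$\ell_\times(\Delta)=2$ in $\BH$ for all four classes. His proofs use
countable direct sums, the Wold decomposition and the isomorphism
$\HH\cong\HH^4$. We show that none of these is needed. The ring $R$ is
\emph{properly infinite} if it has elements $s_1,s_2,t_1,t_2$ with
$t_is_j=\delta_{ij}$. Equivalently, the module $R$ has a direct summand
isomorphic to $R\oplus R$.

\begin{theorem}\label{thm:main}
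Let $R$ be a properly infinite ring.
\begin{enumerate}
\item[(a)] One has $\sum_3\CE=[R,R]$.
\item[(b)] There are $P\in\Idem$ and $V\in\CE$ such that every $T\in R$
equals $[P,Q]V$ for some $Q\in\Idem$. In particular, $\prod_2\CE=R$.
\end{enumerate}
\end{theorem}

The theorem involves no topology and no field of scalars. It applies
to Leavitt algebras over any field, and to algebras such as the Cuntz
algebra $\mathcal O_\infty$ that are not matrix rings of any size
$n\geq2$. For Banach algebras it gives the following statement.

\begin{corollary}\label{cor:banach}
Let $\Alg$ be a properly infinite Banach algebra, and let $\Delta$ be
any of the four classes. Then $\ell_\times(\Delta)=2$, and every finite
sum of members of $\Delta$ is a sum of three of them. If
$\Alg=[\Alg,\Alg]$, then $\ell_+(\Delta)=3$. The last hypothesis holds
for every unital $C^*$-algebra containing two isometries with
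orthogonal ranges, and for $\mathcal B(X)$ whenever $X\ne0$ is a Banach
space isomorphic to $\ell_p(X)$, $1\leq p\leq\infty$.
\end{corollary}

The hypothesis $\Alg=[\Alg,\Alg]$ is necessary for $\ell_+(\CE)$ to be
finite. It is not automatic, since Dales, Laustsen and Read \cite{DLR}
constructed properly infinite Banach algebras with nonzero bounded
traces. Gardella and Thiel \cite{GT} wrote each element of a properly
infinite unital $C^*$-algebra as a sum of three products of two
unrestricted commutators. By Theorem~\ref{thm:main}(b), one product is
enough, and all four entries may be idempotents.
Corollary~\ref{cor:five} below extends to properly infinite rings the
theorems of Pearcy and Topping \cite{PT} on sums of five idempotents
and of five square-zero operators.

The equality $\ell_+(\Delta)=3$ does not say which operators require
three summands. Our second result answers this question for three of
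the classes.

\begin{theorem}\label{thm:exact}
Let $\Alg$ be $\BH$, any other infinite von Neumann factor, a unital
purely infinite simple $C^*$-algebra, or $\mathcal B(\ell_p)$ with
$1\leq p<\infty$. Let $\JJ$ be the largest proper ideal of $\Alg$. Then
\[
 \sum\nolimits_2\CE=\sum\nolimits_2\Anti=\sum\nolimits_2\Neg
 =\Alg\setminus\{\lambda1+K:\lambda\in\mathbb C\setminus\{0\},\ K\in\JJ\}.
\]
\end{theorem}

In $\BH$ the ideal $\JJ$ consists of the compact operators. By the
theorem of Brown and Pearcy \cite{BP}, an operator is therefore a
commutator if and only if it is a sum of two commutators of idempotents.
The nearest earlier result is due to Wang and Wu \cite{WW}, who proved
that the commutators in $\BH$ are the sums of four square-zero
operators. In view of \eqref{eq:corners}, Theorem~\ref{thm:exact}
strengthens their theorem. In a unital purely infinite simple
$C^*$-algebra, the same set is the set of commutators by a recent
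theorem of Cui and Ma \cite{CM}.

Differences of idempotents behave differently, because some nonzero
scalars lie in $\sum_2\DE$. Corollary~\ref{cor:differences} determines
$\sum_2\DE$ in every unital purely infinite simple $C^*$-algebra. In
$\BH$ it decides every operator except those of the form
$\pm\frac2kI+K$, with $k$ a positive integer and $K$ compact. We do not
settle these operators; see Rabanovich \cite{Rab} for partial results.

In \cite[Theorem~3.3]{Aou}, an operator $T$ is factored into two members
of $\CE$ of norm $\sqrt c$, for any $c>\|T\|$. The endpoint $c=\|T\|$ is
obtained there for unitary $T$. Theorem~\ref{thm:norm} gives the
endpoint for every $T$.

The additive part of Theorem~\ref{thm:main} is proved in
Section~\ref{sec:three}, and the multiplicative results in
Section~\ref{sec:products}. Section~\ref{sec:two} contains the lower
bounds and the proofs of Corollary~\ref{cor:banach} and
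Theorem~\ref{thm:exact}.

\section{Sums of three commutators}\label{sec:three}

In this section $R$ is properly infinite, except in
Lemma~\ref{lem:triangular}. A \emph{system of order $n$} consists of
elements $s_1,\dots,s_n,t_1,\dots,t_n$ with $t_is_j=\delta_{ij}$. The
elements $s_2^{j-1}s_1$ and $t_1t_2^{j-1}$ give systems of every order.
We identify $R$ with the endomorphism ring of the right module $R$, so
that a direct decomposition of this module represents the elements of
$R$ as block matrices. The class $\CE$ is stable under similarity,
change of sign and finite block diagonal sums.

We write $A\equiv B$ if $A-B\in[R,R]$. Note that $sAt\equiv A$ whenever
$ts=1$. The symbols $e_{ij}$ denote matrix units, and $\tr$ is the sum
of the diagonal entries of a matrix over $R$.

The first lemma uses the familiar representation of a diagonal matrix
of trace zero as a commutator with a Jordan block; compare
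\cite{Mesyan}.

\begin{lemma}\label{lem:three}
Every element of $[R,R]$ is a sum of three commutators.
\end{lemma}

\begin{proof}
Let $x=c_1+\dots+c_m$, where the $c_j$ are commutators. In $M_{m+1}(R)$,
with indices $0,\dots,m$, we have
\[
 xe_{00}=\diag(0,c_1,\dots,c_m)+\diag(x,-c_1,\dots,-c_m).
\]
The first term is a commutator of diagonal matrices. The second is
\[
 \Bigl[\sum_{i=0}^{m-1}(c_{i+1}+\dots+c_m)e_{i,i+1},\
       \sum_{i=0}^{m-1}e_{i+1,i}\Bigr].
\]
Take a system $(s_i,t_i)_{i=0}^m$. The map
$(z_{ij})\mapsto\sum s_iz_{ij}t_j$ is additive and multiplicative, so
$s_0xt_0$ is a sum of two commutators in $R$. Finally,
$x-s_0xt_0=[t_0,s_0x]$.
\end{proof}

\begin{lemma}\label{lem:five}
Let $q\geq1$, and let $S\in M_{2q}(R)$ satisfy $\tr S\in[R,R]$. Then $S$
is a sum of five matrices, each similar to a matrix whose two diagonal
$q\times q$ blocks are zero.
\end{lemma}

\begin{proof}
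The ring $R'=M_q(R)$ is properly infinite. For $a,b\in R$ and $i\ne j$,
\[
 ae_{ij}=[e_{ii},ae_{ij}],\qquad
 ae_{ii}-ae_{11}=[ae_{i1},e_{1i}],\qquad
 [a,b]e_{11}=[ae_{11},be_{11}].
\]
Hence every element of $R'$ with trace in $[R,R]$ belongs to $[R',R']$.
Regard $S$ as an element of $M_2(R')$. Lemma~\ref{lem:three} gives
$S_{11}+S_{22}=\sum_{j=1}^3[x_j,y_j]$ with $x_j,y_j\in R'$. Put
\[
 W(x,y)=\begin{pmatrix}1&0\\-y&1\end{pmatrix}
 \begin{pmatrix}0&x\\0&0\end{pmatrix}
 \begin{pmatrix}1&0\\y&1\end{pmatrix}
 =\begin{pmatrix}xy&x\\-yxy&-yx\end{pmatrix}.
\]
The diagonal entries of $S-\sum_{j=1}^3W(x_j,y_j)$ are $a$ and $-a$ for
some $a\in R'$. Subtracting $W(a,1)$ leaves a fifth matrix, whose
diagonal is zero.
\end{proof}

We next remove all diagonal blocks by a similarity. The first three
conjugations in the proof are standard in the theory of commutators;
they appear for $C^*$-algebras in \cite[Section~2]{CM}. What matters
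here is that the number of blocks does not depend on their size.

\begin{proposition}\label{prop:hollow}
Let $T\in[R,R]$, and suppose that
\begin{equation}\label{eq:large}
 xy=0,\qquad xTy=1
\end{equation}
for some $x,y\in R$. For every $q\geq1$, there is a decomposition
\[
 R=L\oplus M_1\oplus\dots\oplus M_{20},\qquad M_i\cong R^q,
\]
in which all diagonal blocks of $T$ are zero.
\end{proposition}

\begin{proof}
We may replace $T$ by similar elements. Put $n=10q$ and take a system
of order $n$. Replace $y$ by the row $(ys_1,\dots,ys_n):R^n\to R$, and
$x$ by the column with entries $t_ix$. Then $xy=0$ and $xTy=I_n$, so
\[
 \begin{pmatrix}xT\\x\end{pmatrix}\begin{pmatrix}y&Ty\end{pmatrix}
 =\begin{pmatrix}I_n&xT^2y\\0&I_n\end{pmatrix}
\]
is invertible. Therefore $R=M\oplus M'\oplus L$, where $y$ and $Ty$
identify $R^n$ with $M$ and $M'$. In this decomposition $T_{21}=I_n$.
Since $L$ is a direct summand of $R$, there are homomorphisms
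$\iota:L\to R^n$ and $\pi:R^n\to L$ with $\pi\iota=1_L$.

Conjugation by $1+Ye_{13}$ replaces $T_{23}$ by $T_{23}-Y$, so we may
assume that $T_{23}=\iota$. Conjugation by $1+Ze_{32}$ then replaces
$T_{33}$ by $T_{33}+Z\iota$. We take $Z=-T_{33}\pi$. Neither step
changes $T_{21}$, and we have arranged that
\[
 T_{21}=I_n,\qquad T_{33}=0.
\]
Put $S=T_{11}+T_{22}\in M_n(R)$. Write $1=e+\sum_{i=1}^{2n}u_iv_i$,
where $e$ is the idempotent onto $L$ and $u_i,v_i$ are the coordinate
embeddings and coordinate maps of $M\oplus M'$. Then
\[
 0\equiv T=eT+\sum_iu_iv_iT\equiv eTe+\sum_iv_iTu_i=\tr S.
\]
Conjugation by $1+Xe_{12}$ replaces the three diagonal blocks by
$T_{11}+X$, $T_{22}-X$ and $0$. We may therefore make them equal to
$S-S'$, $S'$ and $0$, for any $S'\in M_n(R)$.

Regard $S$ as a $5\times5$ matrix $(S_{jk})$ over $M_{2q}(R)$, and choose
\[
 S'=\sum_{j=1}^5S_{jj}e_{jj}+\sum_{j=2}^5e_{1j}.
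\]
The diagonal blocks of $S-S'$ vanish, which gives ten of the required
summands. By Lemma~\ref{lem:five}, $\sum_jS_{jj}=N_1+\dots+N_5$, where
each $N_j$ is similar to a matrix with two zero diagonal $q\times q$
blocks. Conjugation of $S'$ by $1+\sum_{j\geq2}Z_je_{j1}$ gives the
diagonal
\[
 S_{11}-\sum_{j\geq2}Z_j,\quad S_{22}+Z_2,\quad\dots,\quad S_{55}+Z_5.
\]
For $Z_j=N_j-S_{jj}$, this diagonal is $N_1,\dots,N_5$. A block diagonal
similarity now splits $M'$ into the other ten summands.
\end{proof}

The next lemma is the usual diagonalization of a triangular matrix by
Sylvester equations. It holds in any ring.

\begin{lemma}\label{lem:triangular}
Let $A$ be a finite block triangular matrix with diagonal blocks $A_i$.
Suppose that, for $i\ne j$, the map $X\mapsto A_iX-XA_j$ is surjective
on the blocks in position $(i,j)$. Then $A$ is similar to its block
diagonal part.
\end{lemma}

\begin{proof}
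Let $(i,j)$ be an off-diagonal position in the triangle that carries
$A$. Conjugation by $1+Xe_{ij}$ adds $XA_j-A_iX$ to the entry in this
position. The only other entries it changes lie in the same triangle
and farther from the diagonal. We can thus clear the entries in order
of increasing $|i-j|$.
\end{proof}

For any element $u$ of a ring, the second matrix below is idempotent,
and
\begin{equation}\label{eq:companion}
 \left[\begin{pmatrix}1&0\\0&0\end{pmatrix},
 \begin{pmatrix}u&u^2-u\\-1&1-u\end{pmatrix}\right]
 =\begin{pmatrix}0&u^2-u\\1&0\end{pmatrix}.
\end{equation}
This formula is related to the characterization of $\CE$ in \cite{DRR}.
We combine it with a doubling, as in \cite[Proposition~2.1]{Aou}, to
obtain integer matrices that play the part of distinct scalars. Two
polynomials are \emph{comaximal} if they generate the unit ideal of
$\mathbb Z[z]$.

\begin{lemma}\label{lem:integer}
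For every $m\geq1$, there are an integer $q\geq1$, commutators of
idempotents $C_1,\dots,C_m$ in $M_q(\mathbb Z)$, and pairwise comaximal
even polynomials $f_0,\dots,f_m$ such that $f_0(0)=0$ and $f_i(C_i)=0$
for $i\geq1$.
\end{lemma}

\begin{proof}
Let $h_0=z$ and $h_i=1+h_0\cdots h_{i-1}$. These polynomials are monic,
nonconstant and pairwise comaximal. Put $f_i(z)=h_i(z^2)$. For $i\geq1$,
let $w$ be the companion matrix of $h_i$, and set
\[
 u=\begin{pmatrix}0&w\\1&1\end{pmatrix},\qquad
 C=\begin{pmatrix}0&u^2-u\\1&0\end{pmatrix}.
\]
Then $u^2-u=\diag(w,w)$, so $C^2=\diag(w,w,w,w)$ and $f_i(C)=0$. By
\eqref{eq:companion}, $C$ is a commutator of integer idempotent
matrices. Choose a common multiple $q$ of the sizes of these $m$
matrices, and obtain $C_i$ by repeating $C$ along the diagonal.
\end{proof}

\begin{theorem}\label{thm:large}
If $T\in[R,R]$ satisfies \eqref{eq:large} for some $x,y\in R$, then
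$T\in\sum_2\CE$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:integer} with $m=20$, and then
Proposition~\ref{prop:hollow} with the resulting $q$. Let $C_0$ be the
zero endomorphism of $L$, and put
\[
 D=\diag(C_0,C_1,\dots,C_{20})\in\CE.
\]
Write $T=T_-+T_+$, where $T_-$ is strictly lower triangular and $T_+$
is strictly upper triangular. Then
\[
 T=(D+T_-)+(-D+T_+).
\]
For $i\ne j$, choose $p\in\mathbb Z[z]$ that is divisible by $f_j$ and
congruent to $1$ modulo $f_i$. Then $p(C_i)=1$ and $p(C_j)=0$. The maps
$\mathcal L(X)=C_iX$ and $\mathcal R(X)=XC_j$ commute, and
$p(\mathcal L)-p(\mathcal R)$ is the identity. This difference is
divisible by $\mathcal L-\mathcal R$, which is therefore bijective. By
Lemma~\ref{lem:triangular}, the two summands are similar to $D$ and
$-D$. Both belong to $\CE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Let $T\in[R,R]$, and put
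\begin{equation}\label{eq:N}
 N=s_1(t_1Ts_2-1)t_2.
\end{equation}
The idempotent $e=s_1t_1$ satisfies $eN=N$ and $Ne=0$. Hence $e+N$ is
idempotent and $N=[e,e+N]\in\CE$. Moreover, $t_1s_2=0$ and
$t_1(T-N)s_2=1$. Theorem~\ref{thm:large} gives $T-N\in\sum_2\CE$.
The inclusion $\sum_3\CE\subseteq[R,R]$ is clear.
\end{proof}

\begin{corollary}\label{cor:five}
Let $G$ be the additive group generated by the idempotents of $R$. Then
$[R,R]\subseteq G=\sum_3\DE=\sum_5\Idem$. Every element of $[R,R]$ is a
sum of five square-zero elements.
\end{corollary}

\begin{proof}
The inclusion follows from Theorem~\ref{thm:main}(a) and
$\CE\subseteq\DE$. The last assertion follows from the preceding proof,
the identity $N^2=0$, and \eqref{eq:corners}.

Take a system of order three. For idempotents $E,F$, we have
\[
 E+F\equiv s_1Et_1+s_2Ft_2,\qquad -F\equiv1-s_1t_1-s_2Ft_2,
\]
and both right-hand sides are idempotent. Given $T\in G$, we can thus
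find $E\in\Idem$ with $E\equiv T-1$. Define $N$ by \eqref{eq:N}. The
element $E'=s_1t_1+N+s_3Et_3$ is idempotent, $E'\equiv T$, and
$t_1(T-E')s_2=1$. By Theorem~\ref{thm:large},
\[
 T=E'+(E_1-F_1)+(E_2-F_2),\qquad E_j,F_j\in\Idem.
\]
Hence $T\in\sum_3\DE$. Also, $T+2=E'+E_1+(1-F_1)+E_2+(1-F_2)$, and $T+2$
runs through $G$ as $T$ does.
\end{proof}

\section{Products of two commutators}\label{sec:products}

We first show that a commutator of idempotents can be prescribed
arbitrarily on the range of $s_1$.

\begin{proposition}\label{prop:completion}
Let $(s_i,t_i)_{i=1}^4$ be a system of order four in $R$. There is
$P\in\Idem$ such that, for every $T\in R$, the equation $[P,Q]s_1=T$ has
a solution $Q\in\Idem$.
\end{proposition}

\begin{proof}
Put
\[
 (v_1,v_2,v_3,v_4)=(s_2,\,s_1-s_2,\,s_3,\,s_4),\qquad
 (w_1,w_2,w_3,w_4)=(t_1+t_2,\,t_1,\,t_3,\,t_4).
\]
Then $w_iv_j=\delta_{ij}$ and $s_1=v_1+v_2$. Let $P=v_1w_1+v_3w_3$. This
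idempotent fixes $v_1,v_3$ and annihilates $v_2,v_4$. It also satisfies
$w_3P=w_3$ and $w_4P=0$. Given $T$, define
\[
 g_1=v_3-(1-P)T,\qquad g_2=PT+v_4(1-w_4Tw_3T),
\]
and consider the row $F=(v_1,v_2,g_1,g_2):R^4\to R$. Multiplying $F$ on
the left by the column with entries $w_i$ gives
\[
 \begin{pmatrix}I_2&*\\0&U\end{pmatrix},\qquad
 U=\begin{pmatrix}1&0\\-w_4T&1\end{pmatrix}
   \begin{pmatrix}1&w_3T\\0&1\end{pmatrix}.
\]
This matrix is invertible, so $F$ has a left inverse $F':R\to R^4$. The
element
\[
 Q=F\begin{pmatrix}0&0\\I_2&I_2\end{pmatrix}F'
\]
is idempotent, with $Qv_1=g_1$ and $Qv_2=g_2$. By \eqref{eq:corners},
\[
 [P,Q]s_1=PQv_2-(1-P)Qv_1=Pg_2-(1-P)g_1=PT+(1-P)T=T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Fix a system $(s_i,t_i)_{i=1}^4$. Exchanging $s_i$ and $t_i$ gives a
system in the opposite ring, which has the same class $\CE$. Apply
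Proposition~\ref{prop:completion} there with $T=1$. We obtain $V\in\CE$
such that $t_1V=1$ in $R$. Now put
\[
 s_1'=V,\quad t_1'=t_1,\qquad
 s_j'=s_j,\quad t_j'=t_j(1-Vt_1)\quad(j=2,3,4).
\]
Then $t_i's_j'=\delta_{ij}$. Proposition~\ref{prop:completion}, applied
to this system in $R$, gives the required $P$.
\end{proof}

In $\BH$, the norms of the factors can be made as small as the
inequality $\|AB\|\leq\|A\|\,\|B\|$ allows. We start from the dilation
used in \cite[Theorem~3.1]{Aou}, and choose the orthonormal basis in a
way that does not require a strict contraction.

\begin{theorem}\label{thm:norm}
Every $T\in\BH$ has a factorization $T=AB$ with $A,B\in\CE$ and
\[
 AA^*=B^*B=\|T\|I.
\]
In particular, $\|A\|=\|B\|=\|T\|^{1/2}$.
\end{theorem}

\begin{proof}
We may assume that $T\ne0$. Put $C=T/\|T\|$, and define isometries
$E,F:\HH\to\HH^3$ by
\[
 E\xi=(\xi,0,0),\qquad F\xi=(C\xi,(I-C^*C)^{1/2}\xi,0).
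\]
Then $E^*F=C$. Let $(y_j)_{j\geq1}$ and $(z_j)_{j\geq1}$ be orthonormal
bases of $\HH\oplus\HH\oplus0$ and $0\oplus0\oplus\HH$. The vectors
$E^*y_1,F^*y_1,E^*y_2,F^*y_2,\dots$ span a dense subspace of $\HH$. The
Gram--Schmidt process gives an orthonormal basis $(e_n)_{n\geq1}$ of
$\HH$ such that
\[
 E^*y_j,\ F^*y_j\in\operatorname{span}\{e_1,\dots,e_{2j}\}.
\]
Let $U:\HH^3\to\HH$ be a unitary that sends $y_j$ to $e_{2j+1}$ and maps
the vectors $z_j$ onto $e_1,e_2,e_4,e_6,\dots$. The isometries $V=UE$
and $W=UF$ satisfy $V^*W=C$. Both $V^*$ and $W^*$ annihilate every
$Uz_j$, and both map each $e_n$ into the span of its predecessors. Hence
their kernels are infinite-dimensional, and
$\bigcap_nV^n\HH=\bigcap_nW^n\HH=\{0\}$. By \cite[Lemma~3.2]{Aou}, all
scalar multiples of an isometry with these two properties, and of its
adjoint, lie in $\CE$. Take $A=\|T\|^{1/2}V^*$ and $B=\|T\|^{1/2}W$.
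\end{proof}

\section{Sums of two commutators}\label{sec:two}

We now work in Banach algebras. If $a$ is invertible, then so is
$\left(\begin{smallmatrix}a&-a\\1&1\end{smallmatrix}\right)$, and this
matrix conjugates $\diag(a,-a)$ to
$\left(\begin{smallmatrix}0&a^2\\1&0\end{smallmatrix}\right)$. If also
$a^2+\frac14=r^2$, then \eqref{eq:companion} with $u=r+\frac12$ gives
\begin{equation}\label{eq:pair}
 \diag(a,-a)\in\CE.
\end{equation}
This applies to every nonzero scalar $a$. By the binomial series, it
also applies to $a=\lambda+X$ when $X$ is fixed and $\lambda>0$ is large.

The following result determines the scalars of length at most two.
Part~(a) is the argument of \cite[Proposition~7.7]{MRZ}. For $\BH$,
part~(b) is equivalent to the description by Rabanovich and Samoilenko
\cite{RS} of the scalars that are sums of four idempotents. We adapt
the method of alternating reflections to a general Banach algebra.

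\begin{proposition}\label{prop:scalars}
Let $\Alg$ be a Banach algebra, and let $\mu\in\mathbb C\setminus\{0\}$.
\begin{enumerate}
\item[(a)] One has $\mu1\notin\sum_2\Neg$.
\item[(b)] One has $\mu1\in\sum_2\DE$ if and only if
$d\mu\in\{\pm1,\pm2\}$ for some $d\geq1$ such that $M_d(\mathbb C)$
embeds unitally in $\Alg$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\mu1=A+B$, so that $\sigma(B)=\mu-\sigma(A)$. If both
spectra are symmetric about zero, then $\sigma(A)=2\mu+\sigma(A)$. This
is impossible for a nonempty compact set, which proves (a).

Now let $A,B\in\DE$. Write $A=E-F$ with $E,F\in\Idem$, and put
$C=1-E-F$. Then
\[
 AC=-CA,\qquad C^2=1-A^2.
\]
If $A+\alpha$ is invertible, these identities show that
$C(A+\alpha)^{-1}C-(A+\alpha)$, multiplied on either side by $A-\alpha$,
gives $\alpha^2-1$. Thus $\sigma(A)\setminus\{\pm1\}$ is symmetric about
zero. The same holds for $B$.

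Consider the set $\Sigma=\{(\alpha,\mu-\alpha):\alpha\in\sigma(A)\}$.
Join two points of $\Sigma$ if their first coordinates are opposite and
lie outside $\{0,\pm1\}$. Join them by an edge of a second kind if their
second coordinates have this property. A point meets at most one edge
of each kind. An edge of the first kind followed by one of the second
kind adds $2\mu$ to the first coordinate. Since $\Sigma$ is bounded,
every component is a finite path.

On a path with $n\geq1$ points, the edges arrange $2n-2$ of the $2n$
coordinates in opposite pairs. The other two coordinates lie in
$\{0,\pm1\}$. Adding all coordinates gives $n\mu\in\{\pm1,\pm2\}$. Let
$d$ be the least positive integer with $d\mu\in\mathbb Z$. Then $d$
divides every such $n$, and $d\mu\in\{\pm1,\pm2\}$. Only finitely many
points have a coordinate in $\{0,\pm1\}$, so $\Sigma$ is finite.

Let $p_\alpha$, $\alpha\in\sigma(A)$, be the Riesz idempotents of $A$.
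They are also the Riesz idempotents of $B$. If $\alpha\notin\{0,\pm1\}$,
then $Cp_\alpha=p_{-\alpha}C$, and $C^2=1-A^2$ acts bijectively on the
right ideals $p_{\pm\alpha}\Alg$. These two right ideals are therefore
isomorphic. The same argument for $B$ applies to edges of the second
kind. Hence the right ideals along each path are mutually isomorphic,
and their number is divisible by $d$. The module $\Alg$ is thus a direct
sum of $d$ isomorphic submodules. This gives a unital copy of
$M_d(\mathbb C)$.

For the converse, we may assume that $d\mu\in\{1,2\}$ and work in
$M_d(\mathbb C)$. Put
\[
 A=\diag(1-2j/d)_{j=0}^{d-1},\qquad B=\mu I_d-A.
\]
In each of these matrices, the diagonal entries other than $0$ and $1$
occur in opposite pairs. By \eqref{eq:pair} and $\CE\subseteq\DE$, both
matrices belong to $\DE$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:banach}]
Each class contains $\CE$. By Proposition~\ref{prop:scalars}, $3\cdot1$
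lies in none of the sets $\sum_2\Delta$, and hence in none of the
classes. So Theorem~\ref{thm:main}(b) gives $\ell_\times(\Delta)=2$.
If $STS^{-1}=-T$, then $T=[\frac12TS^{-1},S]$. Thus
$\Neg\subseteq[\Alg,\Alg]$, and the assertion about finite sums follows
from Theorem~\ref{thm:main}(a) and Corollary~\ref{cor:five}. When
$\Alg=[\Alg,\Alg]$, we obtain $\ell_+(\Delta)=3$.

The equality $\Alg=[\Alg,\Alg]$ is known in both families of examples;
for $C^*$-algebras see Pop \cite{Pop}. We recall the reasons. If
$s_1,s_2$ are isometries with orthogonal ranges, the map
$\Phi(T)=\frac12(s_1Ts_1^*+s_2Ts_2^*)$ has norm at most $\frac12$. Hence
$\mathrm{id}-\Phi$ is surjective, and its range lies in $[\Alg,\Alg]$.
If $X\cong\ell_p(X)$, then every $T\in\mathcal B(X)$ is congruent to
$T\oplus0\oplus0\oplus\cdots$. This operator equals
$[(T\oplus T\oplus\cdots)S_-,S_+]$, where $S_+$ and $S_-$ are the
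forward and backward shifts on $\ell_p(X)$.
\end{proof}

Compact operators do not satisfy \eqref{eq:large}, so they need a
separate argument. Passing to the sum of the two diagonal entries is an
idea from \cite{PT,WW}. We add a large scalar, which makes both summands
commutators of idempotents.

\begin{lemma}\label{lem:trace}
Let $\Alg$ be a Banach algebra, and let $T\in M_2(\Alg)$. If
$T_{11}+T_{22}$ is a commutator in $\Alg$, then $T\in\sum_2\CE$.
\end{lemma}

\begin{proof}
Write $T_{11}+T_{22}=[c,d]$. After adding a scalar to $c$, we may assume
that $c$ is invertible. For $\lambda>0$, put $b=\lambda+dc$ and
$a=b+T_{11}$. Since $cbc^{-1}-b=[c,d]$, we have
\[
 T=\begin{pmatrix}a&0\\T_{21}&-a\end{pmatrix}
  +\begin{pmatrix}-b&T_{12}\\0&cbc^{-1}\end{pmatrix}.
\]
The maps in Lemma~\ref{lem:triangular} for these two matrices differ
from $\pm2\lambda\,\mathrm{id}$ by bounded operators independent of
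$\lambda$. They are invertible for large $\lambda$. The summands are
then similar to $\diag(a,-a)$ and $\diag(b,-b)$, and \eqref{eq:pair}
applies to both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Each of the listed algebras is properly infinite and satisfies
$\Alg=[\Alg,\Alg]$, by Corollary~\ref{cor:banach}. The ideal $\JJ$ is
closed. We use two known facts.

First, for every $Z\notin\JJ$ there are $x,y\in\Alg$ with $xZy=1$. In an
infinite factor, $\JJ$ is the closed ideal generated by the projections
not equivalent to $1$, so the spectral projection of $|Z|$ for some
interval $[\varepsilon,\infty)$, $\varepsilon>0$, is equivalent to $1$.
For purely infinite simple algebras, $\JJ=0$ and the fact is in
\cite{Cuntz}. For $\ell_p$, the ideal consists of the compact operators;
see \cite[Sections~2.a and~2.c]{LT}.

Second, if $\JJ\ne0$, then $\Alg\cong M_2(\Alg)$ and every element of
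$\JJ$ is a commutator in $\Alg$. The latter is proved in \cite{BHP} for
$\BH$, in \cite{BPT,Halpern} for infinite factors, and in
\cite{Apostol,Dosev} for $\ell_p$.

Let $T\in\JJ$ be nonzero. Its entries as an element of $M_2(\Alg)$ lie
in $\JJ$, so Lemma~\ref{lem:trace} gives $T\in\sum_2\CE$.

Next let $T\notin\mathbb C1+\JJ$. The center of the simple Banach algebra
$\Alg/\JJ$ is a field, and hence equals $\mathbb C1$. By
Corollary~\ref{cor:five}, every element of $\Alg$ is a sum of
idempotents. So $[T,e]\notin\JJ$ for some idempotent $e$. Exchanging $e$
and $1-e$ if necessary, we have $(1-e)Te\notin\JJ$. Choose $x,y$ with
$x(1-e)Tey=1$. The elements $x(1-e)$ and $ey$ satisfy \eqref{eq:large},
and Theorem~\ref{thm:large} gives $T\in\sum_2\CE$.

Finally, if $T=\lambda1+K$ with $\lambda\ne0$ and $K\in\JJ$, then
Proposition~\ref{prop:scalars}(a), applied in $\Alg/\JJ$, shows that
$T\notin\sum_2\Neg$. The inclusions $\CE\subseteq\Anti\subseteq\Neg$
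complete the proof.
\end{proof}

Lemma~\ref{lem:trace} also covers a von Neumann algebra $\mathcal M$ of
type $\mathrm{II}_1$. Write $\mathcal M=M_2(\mathcal N)$. If $T$ has
center-valued trace zero, then so does $T_{11}+T_{22}\in\mathcal N$,
which is then a commutator by a theorem of Wang
\cite[Theorem~1.1]{Wang}. Thus the sets $\sum_2\CE$, $\sum_2\Anti$ and
$\sum_2\Neg$ all equal the kernel of the center-valued trace of
$\mathcal M$.

\begin{corollary}\label{cor:differences}
Let $\Alg$ and $\JJ$ be as in Theorem~\ref{thm:exact}, and let $\Lambda$
be the set of numbers $\pm1/d$ and $\pm2/d$ for which $M_d(\mathbb C)$
embeds unitally in $\Alg/\JJ$. Then
\[
 \sum\nolimits_2\CE\subseteq\sum\nolimits_2\DE
 \subseteq\sum\nolimits_2\CE\cup(\Lambda1+\JJ).
\]
If $\JJ=0$, the second inclusion is an equality.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:exact} with Proposition~\ref{prop:scalars}(b)
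for $\Alg/\JJ$.
\end{proof}

For example, $\Lambda=\{\pm1,\pm2\}$ for $\mathcal O_\infty$, whereas
$\Lambda=\{\pm2/k:k\geq1\}$ for the Calkin algebra and for $\BH$. In the
first two algebras, the corollary describes $\sum_2\DE$ completely. In
$\BH$, it remains to decide for which compact $K$ the operator
$\pm\frac2kI+K$ belongs to $\sum_2\DE$.

\end{document}
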